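\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2019}

\title{When Maximum Stable Sets cannot be hit by few vertices}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{When Maximum Stable Sets cannot be hit by few vertices}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Mathematics of computing~Graph theory}
\keywords{Maximum Stable Sets, Hitting Sets, $\eta$-Boundedness, H-Free Graphs}
\nolinenumbers

\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\maketitle

\begin{abstract}
  Let $\eta(G)$ be the least number of vertices needed to meet all the maximum stable sets of a graph~$G$.
  Hajebi, Li, and Spirkl conjectured an analogue of the Gy\'arf\'as--Sumner conjecture for this invariant: for every forest $H$, the value of $\eta$ on $H$-free graphs is bounded by a function of the clique number.
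  They proved it for $H=P_5$ and left all longer paths open.
  We disprove the conjecture, already for a path: there are $6$-colorable $P_{14}$-free graphs with arbitrarily large $\eta$.
  The construction resembles the \emph{co-graphs with parameterized noise} of Bonnet, Bousquet, Thomass\'e, and Watrigant.
  We add a light set of vertices to a disjoint union so that $\eta$ increases, as it would in a complete sum, while the chromatic number and the length of the induced paths stay bounded.
  We also build $3$-colorable $N$-vertex graphs with $\eta=\Omega(N^{1/12})$, which gives a polynomial lower bound for a question of Alon.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set of vertices of a graph $G$ is \emph{stable} if it spans no edge, and $\alpha(G)$ is the largest size of such a set.
A \emph{hitting set} of $G$ is a set of vertices meeting every stable set of size $\alpha(G)$.
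The smallest size of a hitting set is denoted by $\eta(G)$.
Equivalently, $\eta(G)$ is the number of vertices that one has to delete in order to decrease $\alpha(G)$.
Hajnal \cite{Hajnal65} showed that $\eta(G)=1$ as soon as $G$ has a stable set containing more than half of its vertices.
Below that threshold, little is understood.
Bollob\'as, Erd\H{o}s, and Tuza (see \cite{Erdos94}) conjectured that $N$-vertex graphs with $\alpha(G)=\Omega(N)$ satisfy $\eta(G)=o(N)$.
This has been verified in some restricted classes \cite{ChengHRX24,ChengX24}; see \cite{CooperH26} for a recent account.
In the other direction, Alon \cite{Alon21} found graphs with $\alpha(G) \geqslant N/4$ and $\eta(G) \geqslant \sqrt N/2$.

In this paper, we ask whether $\eta$ can be large for a reason other than a large clique, in graphs that are otherwise very structured.

\subparagraph*{Disjoint unions with noise.}
Co-graphs are built from single vertices by disjoint unions $G \cup G'$ and complete sums $G \oplus G'$.
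On these graphs, $\eta$ is easy to follow.
We have $\eta(G \cup G')=\min(\eta(G),\eta(G'))$, and $\eta(G \oplus G')=\eta(G)+\eta(G')$ when $\alpha(G)=\alpha(G')$.
So only complete sums make $\eta$ grow, and they also make the clique number $\omega$ grow.

Bonnet, Bousquet, Thomass\'e, and Watrigant \cite{BonnetBTW19} relaxed these two operations.
In their \emph{co-graphs with parameterized noise}, one may set aside a small set $R$ of vertices, and the remaining graph only needs to be close to a union or to a sum.
They showed that the recursive computation of $\alpha$ survives this noise, and derived FPT algorithms in several classes of $H$-free graphs, that is, of graphs with no induced copy of $H$.

Our construction has a similar shape.
We start from many disjoint copies of a graph $F$ and add a light set $R$ that leaves $\alpha$ unchanged.
The result is still a union, in the sense that maximum stable sets can be chosen independently in the copies.
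Thanks to $R$, it also has the property of a sum that matters for $\eta$: every copy is missed by some maximum stable set.
Together, these two properties force $\eta$ to increase.
The work lies in designing $R$ so that the operation can be repeated without creating large cliques or long induced paths.

\subparagraph*{Hitting sets in $H$-free graphs.}
Hajebi, Li, and Spirkl \cite{HajebiLS24} call a class of graphs \emph{$\eta$-bounded} if there is a function $g$ such that $\eta(G) \leqslant g(\omega(G))$ for all its members.
They brought out a close parallel with $\chi$-boundedness.
A graph is perfect if and only if all its induced subgraphs satisfy $\eta \leqslant \omega$, and there are graphs with arbitrarily large girth and arbitrarily large $\eta$.
By the latter fact, $H$-free graphs can only be $\eta$-bounded when $H$ is a forest.
They proposed the converse, which mirrors the Gy\'arf\'as--Sumner conjecture \cite{Gyarfas87,Sumner81}.

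\begin{conjecture}[Hajebi, Li, and Spirkl \cite{HajebiLS24}]\label{conj:forest}
  For every forest $H$, the class of $H$-free graphs is $\eta$-bounded.
\end{conjecture}

They confirmed it when $H$ is a star together with isolated vertices, a star with one edge subdivided once, or a matching.
Their main result is the case of $P_5$, the path on five vertices.
Ai, Liu, Xu, and Zhou \cite{AiLXZ25} later obtained a polynomial bound when $H$ is a matching.
The case of $P_t$ with $t \geqslant 6$ is left open in \cite{HajebiLS24}.
This contrasts with $\chi$-boundedness, where a short argument of Gy\'arf\'as \cite{Gyarfas87} handles all paths at once.

We show that \cref{conj:forest} is false, and that it fails for paths.
For every $h$, we build a $6$-colorable $P_{14}$-free graph with $\eta \geqslant h$ (\cref{thm:main}).
Hence $H$-free graphs are not $\eta$-bounded whenever $H$ contains an induced $P_{14}$.
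In particular, a $\chi$-bounded hereditary class need not be $\eta$-bounded.

The notion of $\eta$-boundedness was motivated by a question of Alon (see \cite{Alon21,HajebiLS24}): how large can $\eta$ be on $3$-colorable graphs?
Bipartite graphs are perfect, so they satisfy $\eta \leqslant 2$.
The examples of \cite{Alon21} are shift graphs, whose chromatic number is unbounded.
We build $3$-colorable $N$-vertex graphs with $\eta=\Omega(N^{1/12})$ (\cref{thm:three}).
We know of no earlier polynomial lower bound for this question.

\subparagraph*{Organization of the paper.}
\Cref{sec:prelim} fixes the notation and reduces our task to weighted graphs.
In \cref{sec:noise}, we define the noisy union and prove that it increases $\eta$.
In \cref{sec:paths}, we iterate it and bound the induced paths of the resulting graph.
\Cref{sec:three} deals with $3$-colorable graphs.
The proofs are self-contained.
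Encoding a choice by nested neighborhoods, in order to keep some induced subgraphs out, is an idea that we borrow from the hardness reductions of Bonnet, Bousquet, Charbit, Thomass\'e, and Watrigant \cite{BonnetBCTW20}.

We do not determine the shortest path for which \cref{conj:forest} fails: the cases of $P_t$ with $6 \leqslant t \leqslant 13$ remain open.
It would also be interesting to know whether triangle-free $P_t$-free graphs have bounded $\eta$.
Finally, our lower bounds are sublinear in the number of vertices, so they do not contradict the conjecture of Bollob\'as, Erd\H{o}s, and Tuza.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Graphs are finite and simple.
We write $\mathbb N$ for the set of non-negative integers, $[i,j]$ for $\{i,\ldots,j\}$, and $[j]$ for $[1,j]$.
Two disjoint sets of vertices are \emph{anticomplete} if no edge joins them.
If $z$ is a vertex of a path $P$, the \emph{arms} of $z$ in $P$ are the (at most two) components of $P-z$.
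We always list the vertices $p_1,p_2,\ldots$ of an arm starting from the neighbor of $z$.

\subsection{Weighted graphs}
A \emph{weighted graph} is a graph $G$ with a positive integer weight $w(v)$ on each vertex $v$.
The weight $w(S)$ of a set $S$ is the sum of the weights of its elements.
In a weighted graph, \emph{maximum stable set} means stable set of maximum weight, and $\alpha(G)$ is that weight.
As before, $\eta(G)$ is the least \emph{number} of vertices in a set that meets all the maximum stable sets.

The \emph{blow-up} $G^*$ of $G$ is the unweighted graph obtained by replacing each vertex $v$ by a stable set of $w(v)$ clones.
A clone of $u$ and a clone of $v$ are adjacent exactly when $uv \in E(G)$.
The following standard fact lets us work with weights throughout.

\begin{lemma}\label{lem:blowup}
  The graph $G^*$ has $w(V(G))$ vertices, $\chi(G^*)=\chi(G)$, and $\eta(G^*) \geqslant \eta(G)$.
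  If $G$ is $P_t$-free for some $t \geqslant 4$, then so is $G^*$.
\end{lemma}
\begin{proof}
  The first two claims are immediate, as is $\alpha(G^*)=\alpha(G)$.
  Let $X^*$ be a set of fewer than $\eta(G)$ vertices of $G^*$, and let $X$ be the set of vertices of $G$ with a clone in $X^*$.
  Some maximum stable set of $G$ avoids $X$, and its clones form a maximum stable set of $G^*$ avoiding $X^*$.
  Finally, no two vertices of $P_t$ have the same neighborhood when $t \geqslant 4$.
  So an induced $P_t$ of $G^*$ uses at most one clone of each vertex, and yields an induced $P_t$ of $G$.
\end{proof}

\section{Almost disconnected graphs that behave like sums}\label{sec:noise}

\subsection{Evasive unions}

We first isolate the two properties that make $\eta$ grow.

\begin{definition}\label{def:evasive}
  Let $F$ be a non-empty weighted graph.
  A weighted graph $G$ is an \emph{evasive union of $F$} if there is a set $R \subseteq V(G)$ such that $G-R$ consists of $\ell \geqslant 1$ pairwise anticomplete copies of $F$ (with the same weights as in $F$), and
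  \begin{itemize}
  \item $\alpha(G)=\ell \cdot \alpha(F)$, and
  \item each of the $\ell$ copies is disjoint from some maximum stable set of $G$.
  \end{itemize}
\end{definition}

\begin{lemma}\label{lem:increase}
  If $G$ is an evasive union of $F$, then $\eta(G) \geqslant \eta(F)+1$.
\end{lemma}
\begin{proof}
  Let $X$ be a set of at most $\eta(F)$ vertices of $G$.
  If $X$ is contained in one copy of $F$, then by the second item some maximum stable set of $G$ avoids $X$.
  Otherwise, every copy contains at most $|X|-1<\eta(F)$ vertices of $X$, and so has a maximum stable set avoiding $X$.
  The union of these $\ell$ sets is stable and avoids $X$.
  By the first item, it is a maximum stable set of $G$.
\end{proof}

\subsection{Definition of the operation}

The operation applies to graphs carrying some additional structure.

\begin{definition}\label{def:marked}
  A \emph{marked graph} is a weighted graph $F$ in which each vertex has a \emph{color} in $[3]$ and is either a \emph{base vertex} or a \emph{hub}, such that:
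  \begin{itemize}
  \item the base vertices have weight $1$ and induce a non-empty disjoint union of triangles, each of which uses the three colors, and
  \item adjacent hubs have different colors.
  \end{itemize}
  We denote by $a(F)$ the number of these triangles, and by $b(F)$ the total weight of the hubs.
  We say that $F$ is \emph{tight} if $\alpha(F)=a(F)$.
\end{definition}

A hub may be adjacent to a base vertex of its own color.
Still, every marked graph is $6$-colorable, using three colors for the base vertices and three others for the hubs.
Note also that the base vertices of any one color form a stable set of weight $a(F)$.

Let $F$ be a marked graph with $a:=a(F)$ and $b:=b(F)$, and let $n$ be a positive integer.
We set
\[
  \Delta := \{y \in \mathbb N^3 : y_1+y_2+y_3=n\}, \qquad m := |\Delta| = \binom{n+2}{2},
\]
\[
  c := \left\lceil \frac{mb}{a} \right\rceil, \qquad f := 2n+2+3c.
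\]

\begin{definition}\label{def:operation}
  The marked graph $\Phi_n(F)$ is obtained as follows.
  Take $m+f$ pairwise anticomplete copies of $F$: one \emph{grid copy} $F^y$ for each $y \in \Delta$, and $f$ \emph{toll copies}.
  Add a stable set $R:=\{z_{i,r} : i \in [3],\ r \in [0,n]\}$ of \emph{new hubs}.
  The hub $z_{i,r}$ has color $i$ and \emph{index} $r$.
  Its weight is $a$ if $r<n$, and $a+ca$ if $r=n$.
  It is adjacent to
  \begin{enumerate}[(i)]
  \item the base vertices of color $i$ in the grid copies $F^y$ with $y_i \geqslant r$,
  \item all the base vertices of the toll copies, and
  \item all the hubs of color different from $i$, in all the copies.
  \end{enumerate}
\end{definition}

The three kinds of edges play different roles.
The edges (i) let a stable set select one point of the two-dimensional grid $\Delta$, and exclude the corresponding copy (see \cref{fig:grid}).
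This takes only $3(n+1)$ hubs for about $n^2/2$ copies, which is why $R$ can be light.
The edges (ii) charge a fixed toll for using $R$ at all, so that using $R$ and ignoring $R$ are equally good.
The edges (iii), together with the extra weight of the hubs $z_{i,n}$, ensure that a stable set using $R$ gains nothing from the hubs of the copies.

\begin{figure}[h!]
  \centering
  \begin{tikzpicture}[scale=0.68]
    \foreach \yc in {0,...,6}{
      \pgfmathtruncatemacro{\ymax}{6-\yc}
      \foreach \yb in {0,...,\ymax}{
        \pgfmathtruncatemacro{\ya}{6-\yb-\yc}
        \pgfmathtruncatemacro{\ycol}{ifthenelse(\ya<2,1,ifthenelse(\yb<2,2,ifthenelse(\yc<2,3,0)))}
        \ifnum\ycol=0
          \node[draw,circle,fill=black,minimum size=4.6mm,inner sep=0pt] at ({\yb+\yc/2},{0.866*\yc}) {};
        \else
          \node[draw,circle,minimum size=4.6mm,inner sep=0pt] at ({\yb+\yc/2},{0.866*\yc}) {\scriptsize\ycol};
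        \fi
      }
    }
  \end{tikzpicture}
  \caption{The grid copies for $n=6$, when the hubs $z_{i,r}$ with $r \geqslant x_i$ are selected, for $x=(2,2,2)$. These hubs dominate the filled copy $F^x$. Every other copy is labeled by a color whose base vertices have no selected neighbor.}
  \label{fig:grid}
\end{figure}

\subsection{The operation yields an evasive union}

\begin{lemma}\label{lem:operation}
  Let $n \geqslant 8$, let $F$ be a tight marked graph with $b(F) \leqslant a(F)/6$, and let $G:=\Phi_n(F)$.
  Then $G$ is tight and is an evasive union of $F$.
  Furthermore,
  \[
    a(G) \leqslant 2m \cdot a(F) \qquad \text{and} \qquad \frac{b(G)}{a(G)} \leqslant 4 \cdot \frac{b(F)}{a(F)}+\frac{6}{n+1}.
  \]
\end{lemma}
\begin{proof}
  We have $c \leqslant mb/a+1 \leqslant m/6+1$, so $f \leqslant 2n+5+m/2$.
  Since $n \geqslant 8$, we have $m \geqslant 4n+10$, and therefore $f \leqslant m$.
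  Thus $a(G)=(m+f)a \leqslant 2ma$.
  Also $b(G)=(m+f)b+3(n+1+c)a$, hence
  \[
    \frac{b(G)}{a(G)} \leqslant \frac ba+\frac{3(n+1+c)}{m} \leqslant \frac{4b}{a}+\frac{3(n+2)}{m} = \frac{4b}{a}+\frac{6}{n+1}.
  \]
  Call \emph{old} the hubs that lie in the copies of $F$.
  Their total weight is
  \begin{equation}\label{eq:old}
    (m+f)b \leqslant 2mb \leqslant 2ca.
  \end{equation}

  \subparagraph*{The graph $G$ is tight.}
  Let $S$ be a stable set of $G$.
  We show that $w(S) \leqslant (m+f)a$.
  If $S$ avoids $R$, this follows from $\alpha(F)=a$.
  So we assume that $S$ meets $R$.

  For $i \in [3]$, let $r_i$ be the least $r$ such that $z_{i,r} \in S$, with $r_i:=n+1$ if there is none.
  Let $s:=n-r_1-r_2-r_3$, which may be negative.
  Let $p$ be the number of colors $i$ with $z_{i,n} \in S$.
  The set $S$ contains at most $\sum_{i \in [3]}(n+1-r_i)=2n+3+s$ new hubs, so
  \begin{equation}\label{eq:new}
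    w(S \cap R) \leqslant (2n+3+s)a+pca.
  \end{equation}

  By (ii), $S$ has no base vertex in the toll copies.
  By (i), it has no base vertex in $F^y$ if $y_i \geqslant r_i$ for all $i \in [3]$.
  The number of such points $y \in \Delta$ is $\binom{s+2}{2}$ if $s \geqslant 0$, and $0$ if $s<0$.
  In both cases it is at least $s+1$.
  In each remaining grid copy, $S$ has at most one base vertex per triangle.
  Hence the base vertices of $S$ weigh at most $(m-s-1)a$.
  Adding this to~\eqref{eq:new}, and writing $W$ for the weight of the old hubs of $S$, we get
  \[
    w(S) \leqslant (m+2n+2)a+pca+W.
  \]
  If $p \geqslant 2$, then $S$ contains two new hubs of different colors, so $W=0$ by (iii).
  If $p \leqslant 1$, then $W \leqslant 2ca$ by~\eqref{eq:old}.
  Either way $pca+W \leqslant 3ca$, and $w(S) \leqslant (m+f)a$.

  Thus $\alpha(G)=a(G)=(m+f)\alpha(F)$, which is also the first item of \cref{def:evasive}.

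  \subparagraph*{Every copy can be missed.}
  Fix $x \in \Delta$.
  All the points of $\Delta$ have the same coordinate sum.
  So for each $y \in \Delta \setminus \{x\}$, we can choose a color $i(y)$ with $y_{i(y)}<x_{i(y)}$.
  Let $S_x$ consist of the hubs $z_{i,r}$ with $i \in [3]$ and $r \geqslant x_i$, together with the base vertices of color $i(y)$ of $F^y$, for every $y \in \Delta \setminus \{x\}$.

  The only possible edges inside $S_x$ are of type (i).
  Such an edge, between $z_{i,r}$ and $F^y$, would require $i=i(y)$ and $y_i \geqslant r \geqslant x_i$, contrary to the choice of $i(y)$.
  So $S_x$ is stable.
  It contains $2n+3$ new hubs, among which are the three hubs $z_{i,n}$.
  Its weight is therefore
  \[
    (2n+3)a+3ca+(m-1)a=(m+f)a.
  \]
  Hence $S_x$ is a maximum stable set of $G$.
  It is disjoint from $F^x$ and from all the toll copies, which gives the second item of \cref{def:evasive}.
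\end{proof}

\section{Unbounded hitting sets in $P_{14}$-free graphs}\label{sec:paths}

We now iterate the operation.
The hubs take a larger share of the weight at each step, so we choose $n$ according to the number of steps.

\begin{theorem}\label{thm:main}
  For every integer $h \geqslant 1$, there is a $6$-colorable $P_{14}$-free graph $G$ on $2^{O(h^2)}$ vertices with $\eta(G) \geqslant h+3$.
  In particular, \cref{conj:forest} is false.
\end{theorem}

\begin{proof}
  Let $n:=3 \cdot 4^h$.
  Let $F_0$ be the marked graph consisting of one triangle of base vertices, and let $F_{j+1}:=\Phi_n(F_j)$ for $j \in [0,h-1]$.
  We will take $G:=F_h^*$.

  \subparagraph*{The hitting number.}
  We claim that for every $j \in [0,h]$, the graph $F_j$ is tight and satisfies
  \[
    \eta(F_j) \geqslant j+3, \qquad a(F_j) \leqslant (2m)^j, \qquad \frac{b(F_j)}{a(F_j)} \leqslant \frac{2(4^j-1)}{n+1}.
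  \]
  This is clear for $j=0$.
  If it holds for some $j \leqslant h-1$, then $b(F_j)/a(F_j) \leqslant 2 \cdot 4^{h-1}/n=1/6$.
  So \cref{lem:operation} applies, and together with \cref{lem:increase} it gives the claim for $j+1$.

  In particular, $F_h$ has total weight $3a(F_h)+b(F_h) \leqslant 4(2m)^h=2^{O(h^2)}$.
  Being a marked graph, it is $6$-colorable.
  By \cref{lem:blowup}, it only remains to show that $F_h$ is $P_{14}$-free.

  \subparagraph*{Structure of $F_h$.}
  We define the \emph{blocks} of $F_h$ recursively.
  The whole graph is a block.
  If a block $B$ is a copy of $F_{j+1}=\Phi_n(F_j)$, then its grid copies and toll copies of $F_j$ are blocks too.
  We call them the \emph{grid children} and the \emph{toll children} of $B$, and we denote by $R(B)$ the set of new hubs of $B$.
  The minimal blocks are the triangles of base vertices.

  Any two blocks are disjoint or nested.
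  Each hub $z$ belongs to $R(B)$ for exactly one block $B$, which we denote by $B(z)$; it is the smallest block containing $z$.
  The following facts are read off \cref{def:operation}.
  \begin{enumerate}[(A)]
  \item Two hubs $z$ and $z'$ are adjacent if and only if they have different colors and one of $B(z)$, $B(z')$ strictly contains the other.
  \item All the base neighbors of a hub $z$ lie in $B(z)$.
    In a toll child of $B(z)$, the hub $z$ is adjacent to every base vertex.
    In a grid child of $B(z)$, it is adjacent either to no base vertex, or to exactly the base vertices of its own color.
  \item If two hubs of $R(B)$ have the same color, then every neighbor of the one of larger index is a neighbor of the one of smaller index.
  \end{enumerate}

  The children of a block $B$ are pairwise anticomplete.
  So a path in $B$ that avoids $R(B)$ lies in a single child.
  Consequently, if $P$ is an induced path on at least three vertices and $B$ is the smallest block containing it, then $B$ is not a triangle and $P$ meets $R(B)$.

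  We say that a hub $z$ of an induced path $P$ is \emph{leading} in $P$ if it has the smallest index among the hubs of $P$ that lie in $R(B(z))$ and have the color of $z$.

  \begin{observation}\label{obs:leading}
    Let $z$ be a leading hub of an induced path $P$, and let $z' \in R(B(z))$ be another hub of $P$ with the same color.
    Then the arm of $z$ containing $z'$ has exactly two vertices, and $z'$ is the second one.
  \end{observation}
  \begin{proof}
    The hubs $z$ and $z'$ are not adjacent, and by (C) every neighbor of $z'$ is adjacent to $z$.
    As $P$ contains no cycle, $z'$ has only one neighbor on $P$, and this vertex is also a neighbor of $z$.
  \end{proof}

  \begin{observation}\label{obs:base}
    An induced path has no three consecutive base vertices.
    If $z,u,u'$ are consecutive on an induced path, where $z$ is a hub and $u,u'$ are base vertices, then $u$ has the color of $z$.
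  \end{observation}
  \begin{proof}
    The first claim holds since the base vertices induce a disjoint union of triangles.
    For the second, $u$ and $u'$ are in the same triangle, hence in the same child of $B(z)$.
    As $z$ is adjacent to $u$ but not to $u'$, this is a grid child, and we conclude by (B).
  \end{proof}

  \subparagraph*{Paths whose hubs have a single color.}

  \begin{lemma}\label{lem:mono}
    Let $P$ be an induced path whose hubs all have the same color, let $B$ be the smallest block containing $P$, and let $z \in R(B)$ be a leading hub of $P$.
    Then each arm of $z$ has at most four vertices.
  \end{lemma}
  \begin{proof}
    Say that the hubs of $P$ have color $1$.
    By (A), they are pairwise non-adjacent.
    Suppose that $z$ has an arm $p_1,\ldots,p_s$ with $s \geqslant 5$.
    By \cref{obs:leading}, this arm avoids $R(B)$, so it lies in a child $B'$ of $B$.

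    The vertex $p_1$ is a base vertex adjacent to $z$, and one of $p_2,p_3$ is a base vertex not adjacent to $z$.
    By (B), $B'$ is thus a grid child in which $z$ is adjacent to all the base vertices of color $1$.
    Hence no base vertex among $p_2,\ldots,p_s$ has color $1$.

    By \cref{obs:base}, a base vertex among $p_2,p_3,p_4$ must then have two hubs as its neighbors on $P$.
    Since $p_1$ is a base vertex, it follows that $p_2$ is a hub, $p_3$ is a base vertex, $p_4$ is a hub, and $p_5$ is a base vertex.
    As $p_3$ and $p_5$ do not have color $1$, (B) shows that $p_3$ lies in a toll child of $B(p_2)$, and that $p_3$ and $p_5$ lie in toll children of $B(p_4)$.
    The blocks $B(p_2)$ and $B(p_4)$ both contain $p_3$, so there are three cases.
    \begin{itemize}
    \item If $B(p_2)=B(p_4)$, then $p_5$ lies in a toll child of $B(p_2)$, so it is adjacent to $p_2$.
    \item If $B(p_4) \subsetneq B(p_2)$, then $B(p_4)$ is contained in the toll child of $B(p_2)$ that contains $p_3$.
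      Since $p_5 \in B(p_4)$, it is adjacent to $p_2$.
    \item If $B(p_2) \subsetneq B(p_4)$, then in the same way $p_1 \in B(p_2)$ is adjacent to $p_4$.
    \end{itemize}
    In each case $P$ has a chord, a contradiction.
  \end{proof}

  Now let $P$ be any induced path of $F_h$ on at least three vertices, and let $B$ be the smallest block containing it.
  Let $Z$ be the set of leading hubs of $P$ that lie in $R(B)$.
  This set is non-empty and has at most one hub of each color.
  We show that $P$ has at most $13$ vertices.

  \subparagraph*{At least two hubs in $Z$.}
  We bound the components of $P-Z$.
  By \cref{obs:leading}, a component that meets $R(B)$ has two vertices.
  In any other component, each hub lies in a child of $B$, so by (A) it has at least $|Z|-1$ neighbors in $Z$.

  If $|Z|=3$, such a hub has both its neighbors on $P$ in $Z$, and forms a component by itself.
  A component with no hub has at most two vertices, by \cref{obs:base}.
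  There are at most four components, so $P$ has at most $3+4 \cdot 2=11$ vertices.

  If $|Z|=2$, consider a component avoiding $R(B)$.
  Its vertices with no neighbor in $Z$ are consecutive on $P$ and are all base vertices, so there are at most two of them.
  Hence the component lying between the two hubs of $Z$ has at most four vertices, and each of the at most two other components has at most three.
  So $P$ has at most $2+4+2 \cdot 3=12$ vertices.

  \subparagraph*{A unique hub in $Z$.}
  Let $Z=\{z\}$, and say that $z$ has color $1$.
  It suffices to show that each arm of $z$ has at most six vertices.
  Suppose that $p_1,\ldots,p_s$ is an arm with $s \geqslant 7$.
  All the hubs of $P$ in $R(B)$ have color $1$, so this arm avoids $R(B)$ by \cref{obs:leading}.
  Let $Q$ be the path $p_2,\ldots,p_s$, which has at least six vertices.
  The hubs of $Q$ are not adjacent to $z$, so by (A) they have color $1$.
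  If $p_1$ were a base vertex, the path $z,p_1,\ldots,p_s$ would contradict \cref{lem:mono}.
  Thus $p_1$ is a hub, and its color is not $1$.

  Let $B'$ be the smallest block containing $Q$, and let $z'$ be the leading hub of $Q$ in $R(B')$.
  As $p_1p_2$ is an edge, either $p_2 \in B(p_1)$, or $p_2$ is a hub and $p_1 \in B(p_2) \subseteq B'$.
  So the blocks $B'$ and $B(p_1)$ intersect, and one contains the other.
  If they are distinct, then $z'$ is adjacent to $p_1$ by (A).
  In that case $z'=p_2$ is an end of $Q$, and \cref{lem:mono} shows that $Q$ has at most five vertices, a contradiction.

  Hence $B'=B(p_1)$.
  By (A), a hub of $Q$ outside $R(B')$ is adjacent to $p_1$, so it can only be $p_2$.
  Since $Q$ has at least six vertices, $z'$ has an arm in $Q$ with at least three vertices.
  By \cref{obs:leading}, this arm avoids $R(B')$, so its only possible hub is $p_2$, which is an end of $Q$.
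  As there are no three consecutive base vertices, the arm reads $u,u',p_2$, where $u$ and $u'$ are base vertices and $p_2$ is a hub.
  Applying \cref{obs:base} to $z',u,u'$ and to $p_2,u',u$, we find that $u$ and $u'$ both have color $1$.
  This is impossible, since they are adjacent base vertices.

  So both arms of $z$ have at most six vertices, and $P$ has at most $13$ vertices.
  Therefore $F_h$ is $P_{14}$-free, and the theorem follows.
\end{proof}

\section{Polynomial hitting sets in $3$-colorable graphs}\label{sec:three}

When long induced paths are allowed, one layer of noise over a disjoint union of edges is enough.
As in \cref{sec:noise}, the gain from the added vertices is linear in their number, whereas their cost is roughly quadratic.
This time they are lines of an affine plane, and a maximum stable set can use them to exclude many prescribed edges at once.
The way the edges are attached is a variation on the classical double subdivision of Poljak \cite{Poljak74}.

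\begin{theorem}\label{thm:three}
  For every integer $k \geqslant 1$, there is a $3$-colorable graph $G$ on $O(k^{12})$ vertices with $\eta(G)>k$.
\end{theorem}

\begin{proof}
  By \cref{lem:blowup}, it is enough to build a weighted graph with these properties and total weight $O(k^{12})$.
  Let $d:=128k^2$, and let $q$ be a prime with $16kd \leqslant q \leqslant 32kd$, which exists by Bertrand's postulate.
  Let $\mathcal L$ be the set of the $dq$ lines of the plane $\mathbb F_q^2$ whose slope is in $[0,d-1]$.
  Each line has $q$ points, and each point is on one line of each slope.
  Two distinct lines have one common point if their slopes differ, and none otherwise.

  The graph $G$ has a vertex of weight $4kq^2$ for each line of $\mathcal L$.
  For each ordered pair $(p,p')$ of points, possibly equal, it has two adjacent vertices $u_{p,p'}$ and $v_{p,p'}$ of weight $1$.
  We join $u_{p,p'}$ to the lines of $\mathcal L$ through $p$, and $v_{p,p'}$ to the lines of $\mathcal L$ through $p'$.
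  There are no other edges.
  The lines, the vertices $u_{p,p'}$, and the vertices $v_{p,p'}$ form three stable sets, so $G$ is $3$-colorable.
  Its total weight is $2q^4+4kdq^3 \leqslant 3q^4=O(k^{12})$.

  For $S \subseteq \mathcal L$, a point is \emph{covered} by $S$ if it lies on a line of $S$, and $\cov(S)$ is the number of covered points.
  Consider a heaviest stable set among those whose set of lines is $S$.
  It contains neither $u_{p,p'}$ nor $v_{p,p'}$ if both $p$ and $p'$ are covered, and exactly one of them otherwise.
  Its weight is thus $q^4+\varphi(S)$, where
  \[
    \varphi(S) := 4kq^2|S|-\cov(S)^2.
  \]
  Let $S^*$ maximize $\varphi$, and let $s:=|S^*|$.

  \begin{lemma}\label{lem:size}
    We have $2k \leqslant s<16k$.
  \end{lemma}
  \begin{proof}
    If $|S| \leqslant 2k-1$, then adding a line to $S$ increases $\cov(S)^2$ by at most $(2|S|+1)q^2<4kq^2$, and so strictly increases $\varphi$.
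    Hence $s \geqslant 2k$ and $\varphi(S^*)>\varphi(\emptyset)=0$.

    Let $\deg(p)$ be the number of lines of $S^*$ through the point $p$.
    Then $\sum_p \deg(p)=sq$, and $\sum_p \deg(p)^2 \leqslant sq+s(s-1) \leqslant s(q+s)$.
    By the Cauchy--Schwarz inequality, $\cov(S^*) \geqslant sq^2/(q+s)$.
    Together with $\varphi(S^*)>0$, this gives
    \[
      sq^2<4k(q+s)^2.
    \]
    If $s \geqslant q$, the right-hand side is at most $16ks^2 \leqslant 16kdq \cdot s \leqslant sq^2$, which is absurd.
    So $s<q$.
    The right-hand side is then less than $16kq^2$, and $s<16k$.
  \end{proof}

  Call a set of lines \emph{generic} if their slopes are pairwise distinct and no three of them share a point.
  A generic set of $s$ lines covers exactly $sq-\binom s2$ points.
  By inclusion-exclusion, every set of $s$ lines covers at least that many.
  Therefore every generic set of $s$ lines of $\mathcal L$ maximizes $\varphi$.

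  Let $X$ be a set of at most $k$ vertices of $G$.
  Let $T$ consist of the points $p$ and $p'$ for all the pairs $(p,p')$ such that $u_{p,p'}$ or $v_{p,p'}$ is in $X$.
  We have $|T| \leqslant 2k \leqslant s$.
  We pick $s$ lines of $\mathcal L \setminus X$ one at a time, keeping the set generic.
  Suppose that $j<s$ lines have been picked.
  They cover at most $jq<q^2$ points, so we can choose an uncovered point $p$, which we take in $T$ if possible.
  Among the $d$ lines of $\mathcal L$ through $p$, at most $j$ have the slope of a picked line, and at most $k$ are in $X$.
  Moreover, at most $\binom j2$ of them contain the intersection of two picked lines, because $p$ is not such an intersection.
  By \cref{lem:size},
  \[
    j+\binom j2+k=\binom{j+1}{2}+k \leqslant \binom{16k}{2}+k<d.
  \]
  So some line through $p$ is in none of these three categories, and we pick it.

  We end with a generic set $S$ of $s$ lines that avoids $X$ and covers $T$.
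  A heaviest stable set whose set of lines is $S$ is a maximum stable set of $G$.
  It contains no vertex $u_{p,p'}$ or $v_{p,p'}$ with $p,p' \in T$, so it avoids $X$.
  Hence $\eta(G)>k$.
\end{proof}

\end{document}
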